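\documentclass{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[pdfborder={0 0 0}]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\sfd}{{\sf d}}
\newcommand{\X}{{\rm X}}
\newcommand{\Y}{{\rm Y}}
\newcommand{\T}{{\rm T}}
\newcommand{\G}{{\sf G}}
\newcommand{\E}{{\sf E}}
\newcommand{\A}{{\sf A}}
\newcommand{\B}{{\sf B}}
\newcommand{\M}{{\sf M}}
\newcommand{\V}{{\sf V}}
\newcommand{\spd}{{\sf s}}
\newcommand{\Geo}{{\sf Geo}}
\newcommand{\Cat}[1]{{\sf CAT}(#1)}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
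\renewcommand{\d}{{\rm d}}
\newcommand{\dini}[1]{\frac{\d^+}{\d #1}}
\newcommand{\fr}{\hfill$\blacksquare$}
\newcommand{\step}[1]{\smallskip\noindent\underline{\textsc{Step #1}}}

\title[Contraction semigroups on $\Cat\kappa$-spaces]{Differentiability and generators of contraction semigroups on $\Cat\kappa$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every continuous semigroup of $\lambda$-contractions on a locally $\Cat\kappa$-space has a densely defined, maximal dissipative generator $\A$, and that trajectories starting in its domain have at every time a right derivative, equal to the element of minimal norm in $\A(y_t)$. This carries K\=omura's theorem from Hilbert spaces to $\Cat\kappa$-spaces and removes the energy functional from a theorem of Gigli and Nobili on gradient flows. For gradient flows in the EVI sense we remove the curvature bound instead.

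We then ask which vector fields generate a semigroup. We obtain a nonlinear Hille--Yosida theorem on every $\Cat0$-space, and show that its range condition does not follow from maximality, which answers the open question of whether Minty's theorem holds for monotone vector fields. On the other hand, an everywhere defined dissipative field always generates a semigroup.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The theory of nonlinear semigroups in Hilbert spaces was built by K\=omura \cite{Kom}, Kato \cite{Kat} and Crandall--Pazy \cite{CP} (see the monograph \cite{Bre}, and \cite{Bai} for uniformly smooth Banach spaces). Its central result is that a continuous semigroup of contractions of a closed convex set $C$ is always the flow of a differential inclusion. Namely, there is a maximal dissipative operator $\A$, with domain dense in $C$, such that the trajectories starting in the domain satisfy
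\begin{equation}\label{eq:intro}
y_t'^+=\text{ the element of minimal norm in }\A(y_t)\qquad\forall t\ge0.
\end{equation}
The delicate point is the density of the domain, because the assumptions do not provide even one rectifiable trajectory.

On spaces with an upper curvature bound, \eqref{eq:intro} has been studied for the gradient flow of a semiconvex functional $\E$, where $\A=-\partial^-\E$. These flows were constructed in \cite{May,Jos,OP} and are characterized by the Evolution Variational Inequality, see \cite{AGS,MS}. Lytchak \cite{Lyt}, after Perelman--Petrunin \cite{PP}, differentiated them when $\E$ is locally Lipschitz. Gigli and Nobili \cite[Theorem 3.10]{GN} proved \eqref{eq:intro} for every $\lambda$-convex lower semicontinuous $\E$ on a locally $\Cat\kappa$-space. Their argument uses both structures: the curvature bound yields weak limits of the difference quotients, and the energy identifies these limits and supplies the points of finite speed.

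The results we know for evolutions without an energy go from an operator to a semigroup. Chaipunya, Kohsaka and Kumam \cite{CKK} start from a monotone vector field on a $\Cat0$-space whose resolvents are assumed to exist. Conger, Hoffmann and Savar\'e \cite{CHS} start from a dissipative bifunction on a metric space. Here we start from the semigroup alone:

\medskip
\begin{quote}
every continuous semigroup of $\lambda$-contractions of a closed convex subset of a locally $\Cat\kappa$-space has a densely defined, maximal $\lambda$-dissipative generator $\A$ for which \eqref{eq:intro} holds, see Theorem \ref{thm:main}.
\end{quote}
\medskip

Both $\kappa$ and $\lambda$ are arbitrary, and we assume neither local compactness nor extendability of geodesics. For a gradient flow the generator is $-\partial^-\E$ (Proposition \ref{prop:ident}), so the theorem of Gigli and Nobili is a special case. We also show that one may keep the energy and drop the curvature bound: \eqref{eq:intro} holds for EVI gradient flows on any geodesic space (Theorem \ref{thm:evi}). The two assumptions cannot be dropped together (Example \ref{ex:heis}).

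In Hilbert spaces the converse holds as well, since by Minty's theorem \cite{Min} every maximal dissipative operator generates a semigroup. The last section deals with this direction and contains:
\begin{itemize}
\item[i)] a nonlinear Hille--Yosida theorem (Theorem \ref{thm:HY}). On any $\Cat0$-space, the contraction semigroups correspond bijectively to the densely defined maximal monotone vector fields that satisfy the range condition of \cite{CKK}. We prove this only for $\kappa=\lambda=0$;
\item[ii)] counterexamples to the full Hilbertian statement (Theorem \ref{thm:counter}). A densely defined maximal dissipative field need not generate a semigroup, and a maximal monotone field need not satisfy the range condition, even if it is everywhere defined. The latter settles the case of \cite[Question 1]{Cha} that is left open there, and \cite[Question 4.2]{Pis}. The counterexamples in \cite{Cha} concern other notions of monotonicity, based on dual spaces, while for vector fields that paper obtains positive answers on special spaces;
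\item[iii)] a generation theorem with no range condition (Theorem \ref{thm:full}). On a locally $\Cat\kappa$-space, every everywhere defined $\lambda$-dissipative field has a flow, with no continuity or local boundedness assumed.
\end{itemize}
There is no conflict between ii) and iii). Vectors in a tangent cone have no opposite, so a monotone field cannot be turned into a dissipative one by a change of sign; compare \cite[Remark 3.7]{GN}.

Several of our tools are classical. The proof of density adapts Kato's proof \cite{Kat} of K\=omura's theorem. Integral solutions and the doubling of the time variable are due to B\'enilan \cite{Ben}, and testing a flow at an intermediate point of a geodesic is an idea we take from Daneri--Savar\'e \cite{DS}. Other sources are named where they are used.

\section{Calculus on $\Cat\kappa$-spaces}

\subsection{Tangent cone and right derivatives}
We use the notation of \cite{GN}. Let $(\Y,\sfd)$ be a geodesic space and $y\in\Y$. The set $\Geo_y\Y$ of constant speed geodesics issuing from $y$, each defined on some interval $[0,a]$, carries the pseudodistance $\sfd_y(\gamma,\eta):=\limsup_{t\downarrow0}\sfd(\gamma_t,\eta_t)/t$. The tangent cone $\T_y\Y$ is the completion of the associated metric space, and $\gamma'_0$ is the class of $\gamma$. Reparametrization defines the multiples $sv$ for $s\ge0$. We put
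\[
|v|:=\sfd_y(v,0),\qquad \la v,w\ra:=\tfrac12\big(|v|^2+|w|^2-\sfd_y^2(v,w)\big).
\]
The triangle inequality gives $|\la v,w\ra|\le|v||w|$. If there is only one geodesic $\G_y^z\colon[0,1]\to\Y$ from $y$ to $z$, we write $\log_yz:=(\G_y^z)'_0$.

\begin{definition}[Strong right derivative]
A curve $(y_t)$ has \emph{strong right derivative} $v\in\T_{y_t}\Y$ at time $t$ if
\begin{equation}\label{eq:strong}
\Delta(\gamma):=\limsup_{h\downarrow0}\frac{\sfd(y_{t+h},\gamma_h)}h=\sfd_{y_t}(v,\gamma_0')\qquad\forall\gamma\in\Geo_{y_t}\Y.
\end{equation}
\end{definition}
Such a $v$ exists if and only if $\inf_\gamma\Delta(\gamma)=0$, and it is then unique. Indeed, $|\Delta(\gamma)-\sfd_{y_t}(\eta,\gamma)|\le\Delta(\eta)$ for all $\gamma,\eta$. So if $\Delta(\gamma^n)\to0$, the vectors $(\gamma^n)'_0$ form a Cauchy sequence whose limit satisfies \eqref{eq:strong}.

We write $\dini t$ for the upper right Dini derivative. For continuous $f,g$, the inequality $\dini tf\le g$ holds everywhere if and only if its integrated form does. Two more facts about real functions will be used repeatedly.

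\begin{lemma}\label{le:real}
\begin{itemize}
\item[i)] Let $\rho\ge0$ be continuous on $[0,a)$, with $\rho(0)=0$ and $\dini t\frac12\rho^2\le L\rho+\omega\rho^2$ for some $L,\omega\ge0$. Then $\rho(t)\le L\int_0^te^{\omega r}\,\d r$.
\item[ii)] Let $\phi\colon[0,a]^2\to\R$ satisfy $|\phi(s,t)-\phi(s',t')|\le|\int_s^{s'}g|+c|t-t'|$ for some $g\in L^1$ and $c\ge0$. If $\phi(0,0)=0$ and $\partial_s\phi+\partial_t\phi\le\beta\phi$ a.e.\ for some $\beta\in\R$, then $\phi(t,t)\le0$ for all $t$.
\end{itemize}
\end{lemma}
\begin{proof}
For i), apply Gronwall's lemma to $\dini t\rho\le L+\omega\rho$ on each component of $\{\rho>0\}$. In ii), the continuous Sobolev function $e^{-\beta t}\phi$ has nonpositive derivative in the direction $(1,1)$. Its mollifications are therefore nonincreasing along the diagonal, and so is the function itself.
\end{proof}

\subsection{Small balls}
All $\Cat\kappa$-spaces are complete. As in \cite{GN}, a \emph{locally $\Cat\kappa$-space} is a complete geodesic space in which every point has a $\Cat\kappa$ neighbourhood. Since we can increase $\kappa$ and rescale the distance, we assume from now on that $\kappa\in\{0,1\}$. On such a space each $\T_y\Y$ is $\Cat0$, and the scalar product is continuous, and positively homogeneous and concave in each variable \cite[Theorem 2.5, Proposition 2.6]{GN}.

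We call an open ball $B_r(p)$ \emph{small} if $\kappa r\le\frac1{10}$ and $\bar B_{2r}(p)$ is $\Cat\kappa$. Two points are \emph{close} if they lie in a common small ball. They are then joined by only one geodesic of $\Y$, which stays in that ball. A set is \emph{convex} if it contains $\G_x^y$ whenever it contains the close points $x,y$. On a $\Cat0$-space we take $\kappa=0$, so that all balls are small and all pairs are close.

\begin{proposition}[Estimates in a small ball]\label{prop:small}
There is a universal constant $\Lambda$, equal to $1$ if $\kappa=0$, such that the following holds for points in a common small ball:
\begin{subequations}
\begin{align}
\label{eq:fv} &\lim_{t\downarrow0}\frac{\sfd^2(\gamma_t,z)-\sfd^2(y,z)}{2t}=-\la\gamma'_0,\log_yz\ra\qquad\forall\gamma\in\Geo_y\Y,\\
\label{eq:conv} &\sfd^2(x,z)\ge\sfd^2(y,z)-2\la\log_yx,\log_yz\ra+\tfrac1{1+\kappa}\sfd^2(x,y),\\
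\label{eq:lip} &\sfd_y(\log_yx,\log_yz)\le\Lambda\sfd(x,z),\qquad|\la u,\log_yx\ra-\la u,\log_yz\ra|\le\Lambda|u|\sfd(x,z),\\
\label{eq:quad} &|\sfd^2(a,b)-\sfd^2(a',b)-\sfd^2(a,b')+\sfd^2(a',b')|\le2\Lambda\sfd(a,a')\sfd(b,b'),\\
\label{eq:opp} &\tfrac1s\la v,\log_mx\ra+\tfrac1{1-s}\la v,\log_my\ra\le0\qquad\text{for }m=(\G_x^y)_s,\ s\in(0,1).
\end{align}
\end{subequations}
Here $u\in\T_y\Y$ and $v\in\T_m\Y$ are arbitrary. Moreover, on a small ball $B_R(x)$ the map $w\mapsto(\G_x^w)_\theta$, $\theta\in[0,1]$, is $\sqrt\theta$-Lipschitz, and the radial retraction onto $\bar B_r(x)$, $r<R$, is $1$-Lipschitz.
\end{proposition}
\begin{proof}
Formula \eqref{eq:fv} is the first variation formula \cite[II.3.6]{BH}. On the unit sphere the Hessian of $\frac12\sfd^2(\cdot,z)$ at distance $\rho\le1$ from $z$ is at least $\rho\cot\rho\ge\frac12$, and in the plane it is the identity. By triangle comparison $\frac12\sfd^2(\cdot,z)$ is thus $\frac1{1+\kappa}$-convex along $\G_y^x$, and \eqref{eq:conv} follows from \eqref{eq:fv}.

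The first part of \eqref{eq:lip} holds in the model plane, and angles do not exceed comparison angles. The second part follows because $\la u,w\ra=|u|\lim_{s\to\infty}(s|u|-\sfd_y(su,w))$ is $|u|$-Lipschitz in $w$.

By \cite[II.1.11]{BH}, the quadrilateral $a,b,b',a'$ has a copy in the model plane with the same sides and with diagonals at least as long. There $\sfd^2$ is smooth and has bounded mixed second derivatives. This gives the upper bound for $\sfd^2(a,b')+\sfd^2(a',b)-\sfd^2(a,b)-\sfd^2(a',b')$, and exchanging $a$ with $a'$ completes \eqref{eq:quad}.

The vectors $\frac1s\log_mx$ and $\frac1{1-s}\log_my$ have midpoint $0$, so \eqref{eq:opp} follows from concavity. Finally, triangle comparison reduces the last two claims to the model plane. They are clear if $\kappa=0$, and on the sphere they follow from $\sin(\theta\rho)\le\sqrt\theta\sin\rho$ and $\sin r\le\sin\rho$ for $r\le\rho\le1$.
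\end{proof}

We write $y_t'^+:=\lim_{h\downarrow0}\frac1h\log_{y_t}y_{t+h}$ when the limit exists. This is the right derivative used in \cite{GN}. For an absolutely continuous curve in a small ball it exists for a.e.\ $t$, and for each $z$ in the ball
\begin{equation}\label{eq:fvcurve}
\dini t\tfrac12\sfd^2(y_t,z)=-\la y_t'^+,\log_{y_t}z\ra
\end{equation}
holds for a.e.\ $t$ \cite[Propositions 2.7, 2.8]{GN}. If a curve has strong right derivative $v$ at a time $t$, then $y_t'^+=v$ by \eqref{eq:lip}, and by \eqref{eq:fv} the identity \eqref{eq:fvcurve} holds at that time for all $z$ close to $y_t$.

\section{Contraction semigroups on $\Cat\kappa$-spaces}

Unless otherwise stated, $\Y$ is locally $\Cat\kappa$, $C\subset\Y$ is closed and convex, $\lambda\in\R$ and $\omega:=\max\{-\lambda,0\}$.

\subsection{Metric approach}

\begin{definition}[$\lambda$-contraction semigroup]
A \emph{$\lambda$-contraction semigroup} on $C$ is a family of maps $S_t\colon C\to C$, $t\ge0$, such that $S_0={\rm id}$, $S_{t+s}=S_tS_s$, every trajectory $t\mapsto S_ty$ is continuous, and
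\[
\sfd(S_tx,S_ty)\le e^{-\lambda t}\sfd(x,y)\qquad\forall x,y\in C,\ t\ge0.
\]
\end{definition}
Here and below, the prefix $\lambda$ is omitted when $\lambda=0$. We first show that comparing a trajectory with its own time shifts is enough to differentiate it.

\begin{lemma}[Right derivative of a single trajectory]\label{le:diff}
Let $(y_t)_{t\in[0,a)}$ be a continuous curve in $\Y$ with
\begin{equation}\label{eq:shift}
\sfd(y_{t+h},y_{s+h})\le e^{\omega h}\sfd(y_t,y_s)\qquad\text{whenever } s,t,h\ge0\text{ and }s+h,t+h<a.
\end{equation}
Then $L:=\lim_{h\downarrow0}\sfd(y_h,y_0)/h$ exists in $[0,\infty]$. If $L<\infty$, then $\sfd(y_s,y_t)\le L\int_s^te^{\omega r}\,\d r$ for $s\le t$, and the curve has a strong right derivative at every time.
\end{lemma}
\begin{proof}
Define $L$ as the lower limit, and assume that it is finite. By \eqref{eq:shift}, $\sfd(y_0,y_{nh})\le\sfd(y_0,y_h)\sum_{j<n}e^{\omega jh}$. Take $n=\lfloor t/h\rfloor$ and let $h\downarrow0$ along a sequence realizing $L$. We get $\sfd(y_0,y_t)\le L\int_0^te^{\omega r}\,\d r$. Hence $L$ is a limit, and the bound on $\sfd(y_s,y_t)$ follows from \eqref{eq:shift}. Every shift of the curve now satisfies the same assumptions, so it suffices to differentiate at time $0$. We may assume $L>0$, and that the curve lies in a small ball.

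Put $\rho(s):=\sfd(y_0,y_s)$. By \eqref{eq:quad} and \eqref{eq:shift},
\[
\sfd^2(y_h,y_s)-\sfd^2(y_0,y_s)\le\sfd^2(y_h,y_{s+h})-\sfd^2(y_0,y_{s+h})+O(h^2)\le e^{2\omega h}\rho^2(s)-\rho^2(s+h)+O(h^2).
\]
So if $\rho$ is positive and differentiable at $s$, then
\begin{equation}\label{eq:approach}
\limsup_{h\downarrow0}\frac{\sfd(y_h,y_s)-\sfd(y_0,y_s)}h\le\omega\rho(s)-\rho'(s).
\end{equation}
Let $\alpha_h$ be the angle at $y_0$ in the $\kappa$-comparison triangle of $y_0,y_h,y_s$. By the cosine rule, the quotient in \eqref{eq:approach} equals $-L\cos\alpha_h+o(1)$. Let $\gamma^s$ be the geodesic from $y_0$ to $y_s$ with speed $L$. The $\Cat\kappa$ inequality gives $\sfd^2(y_h,\gamma^s_h)\le2L^2h^2(1-\cos\alpha_h)+o(h^2)$. With the notation of \eqref{eq:strong} we obtain
\[
\Delta(\gamma^s)^2\le2L\big(L-\rho'(s)+\omega\rho(s)\big).
\]
Since $\frac1s\int_0^s\rho'\to L$, there are points of differentiability $s_n\downarrow0$ with $\liminf_n\rho'(s_n)\ge L$. Then $\Delta(\gamma^{s_n})\to0$, as required.
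\end{proof}

For a $\lambda$-contraction semigroup we can therefore define the \emph{speed}
\[
\spd(y):=\lim_{h\downarrow0}\frac{\sfd(S_hy,y)}h\in[0,\infty].
\]
To find points of finite speed we follow Kato \cite{Kat} and balance $S_h$ against a contraction towards a given point. Since $S_h$ need not preserve any small ball, we also insert a retraction, and then show that it is inactive.

\begin{proposition}[Points of finite speed]\label{prop:dense}
Let $S$ be a $\lambda$-contraction semigroup on $C$, $x\in C$ and $\eps(t):=\max_{s\le t}\sfd(S_sx,x)$. Let $r,T,\mu>0$ be such that $B_{3r}(x)$ is small and
\[
\eps(T)\le r/4,\qquad e^{\omega T}\le2,\qquad\mu\ge2\omega,\qquad\mu T\ge4.
\]
Then for all sufficiently small $h\in\{2^{-k}T:k\in\N\}$ there is $y^h\in C\cap\bar B_{r/2}(x)$ with
\begin{equation}\label{eq:fixed}
y^h=\big(\G_x^{S_hy^h}\big)_{e^{-2\mu h}},
\end{equation}
and as $h\downarrow0$ these points converge to a point $y$ with $\spd(y)\le\mu r$. In particular, $\{\spd<\infty\}$ is dense in $C$.
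\end{proposition}
\begin{proof}
The last claim follows from the others, because suitable $T,\mu$ exist for every small $r$.

\step1 For $w,z\in B_{3r}(x)$ put $R_tw:=(\G_x^w)_{e^{-2\mu t}}$. The curve $w_t:=R_tw$ runs along a geodesic with velocity $2\mu\log_{w_t}x$. So \eqref{eq:fv} and \eqref{eq:conv} give
\[
\dini t\sfd^2(w_t,z)\le2\mu\big(\sfd^2(x,z)-\sfd^2(x,w_t)\big)-\mu\,\sfd^2(w_t,z).
\]
Put $c_h:=1-e^{-\mu h}$. Since $\sfd(x,w_t)$ is nonincreasing, integration yields
\begin{equation}\label{eq:R}
\sfd^2(R_hw,z)\le e^{-\mu h}\sfd^2(w,z)+2c_h\big(\sfd^2(x,z)-\sfd^2(x,R_hw)\big).
\end{equation}
Let $K:=C\cap\bar B_r(x)$, and let $\Pi$ be the radial retraction of $B_{3r}(x)$ onto $\bar B_r(x)$. For $h\le T$ we have $S_h(K)\subset B_{3r}(x)$. By Proposition \ref{prop:small}, $R_h\Pi S_h$ maps $K$ to itself with Lipschitz constant $e^{(\omega-\mu)h}<1$. Let $y^h$ be its fixed point.

If $z\in C$ and $S_hz\in K$, then $\sfd(\Pi S_hy^h,S_hz)\le e^{\omega h}\sfd(y^h,z)$. As $\mu\ge2\omega$, from \eqref{eq:R} we get
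\begin{equation}\label{eq:K}
\sfd^2(y^h,S_hz)\le\sfd^2(y^h,z)+2c_h\big(\sfd^2(x,S_hz)-\sfd^2(x,y^h)\big).
\end{equation}

\step2 We show that $\Pi$ is inactive. Let $nh=T$ and add up \eqref{eq:K} for $z=S_{jh}x$, $0\le j<n$:
\[
0\le r^2+2nc_h\big(r^2/16-\sfd^2(x,y^h)\big).
\]
Since $nc_h\to\mu T\ge4$, we have $\limsup_h\sfd^2(x,y^h)\le\frac3{16}r^2$. Thus $\sfd(x,y^h)\le r/2$ for small $h$, and
\begin{equation}\label{eq:inside}
\sfd(x,S_sy^h)\le e^{\omega h}\sfd(x,y^h)+\eps(h)\le r\qquad\forall s\in[0,h].
\end{equation}
In particular $\Pi S_hy^h=S_hy^h$, which proves \eqref{eq:fixed}.

\step3 We prove convergence. Let $h<t$ be two small steps, with $t=nh$, and put
\[
\delta:=\sfd^2(x,y^t)-\sfd^2(x,y^h),\qquad\eta(t):=\big(e^{\omega t}r+\eps(t)\big)^2-r^2.
\]
Then $|\delta|\le r^2$ and $\eta(t)\to0$ as $t\downarrow0$. By \eqref{eq:inside}, for $s\le t$ we have $S_sy^t\in K$ and $\sfd^2(x,S_sy^t)\le\sfd^2(x,y^t)+\eta(t)$. Adding up \eqref{eq:K} for $z=S_{jh}y^t$, $0\le j<n$, gives
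\[
\sfd^2(y^h,S_ty^t)\le\sfd^2(y^h,y^t)+2nc_h\big(\delta+\eta(t)\big).
\]
On the other hand, \eqref{eq:R} with step $t$, $w=S_ty^t$ and $z=y^h$ gives
\[
e^{\mu t}\sfd^2(y^t,y^h)\le\sfd^2(S_ty^t,y^h)-2(e^{\mu t}-1)\delta.
\]
We add the two inequalities and divide by $e^{\mu t}-1$. Since $\mu te^{-\mu t}\le nc_h\le e^{\mu t}-1$, the terms containing $\delta$ almost cancel:
\[
\sfd^2(y^t,y^h)\le2\eta(t)+2r^2\Big(1-\frac{\mu te^{-\mu t}}{e^{\mu t}-1}\Big).
\]
The right hand side tends to $0$ with $t$. Hence $y^h$ converges to some $y\in C$.

\step4 By \eqref{eq:fixed}, $\sfd(S_hy^h,y^h)\le(e^{2\mu h}-1)r/2$. For $t=nh$ it follows that $\sfd(S_ty^h,y^h)\le ne^{\omega t}(e^{2\mu h}-1)r/2$. Fix $t=2^{-k}T$ and let $h\downarrow0$ to get $\sfd(S_ty,y)\le\mu rte^{\omega t}$. Thus $\spd(y)\le\mu r$.
\end{proof}

\subsection{The object $\A_S(y)$}
A \emph{vector field} is a set $\B$ of pairs $(y,v)$ with $v\in\T_y\Y$. We write $\B(y):=\{v:(y,v)\in\B\}$ and $D(\B):=\{y:\B(y)\ne\emptyset\}$.

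\begin{definition}[Dissipative fields and their solutions]
A vector field $\B$ is \emph{$\lambda$-dissipative} if
\begin{equation}\label{eq:diss}
\la u,\log_xy\ra+\la v,\log_yx\ra\ge\lambda\sfd^2(x,y)\qquad\text{for all }(x,u),(y,v)\in\B\text{ with $x,y$ close}.
\end{equation}
A continuous curve $(y_t)_{t\in I}$ is a \emph{solution} for $\B$ if for every $t\in I$ with $t<\sup I$
\begin{equation}\label{eq:sol}
\dini t\tfrac12\sfd^2(y_t,z)\le\la u,\log_zy_t\ra-\lambda\sfd^2(y_t,z)\qquad\text{for all }(z,u)\in\B\text{ with $z,y_t$ close}.
\end{equation}
\end{definition}
These are the integral solutions of \cite{Ben}. We define the generator as the largest field on $C$ for which all trajectories are solutions.

\begin{definition}[Generator]
Let $S$ be a $\lambda$-contraction semigroup on $C$. Its \emph{generator} $\A_S$ is the set of pairs $(y,v)$, with $y\in C$ and $v\in\T_y\Y$, such that
\begin{equation}\label{eq:gen}
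\dini t\Big|_{t=0}\tfrac12\sfd^2(S_tz,y)\le\la v,\log_yz\ra-\lambda\sfd^2(y,z)\qquad\text{for all $z\in C$ close to $y$}.
\end{equation}
\end{definition}

\begin{proposition}[Basic properties of the generator]\label{prop:gen}
The field $\A_S$ is $\lambda$-dissipative. For $y\in D(\A_S)$, the set $\A_S(y)$ has exactly one element of minimal norm, and $\spd(y)\le|v|$ for all $v\in\A_S(y)$.
\end{proposition}
\begin{proof}
Let $(x,u),(y,v)\in\A_S$ with $x,y$ close, and let $m\in C$ be their midpoint. The function $t\mapsto\sfd^2(S_tm,x)+\sfd^2(S_tm,y)$ is minimal at $t=0$. So \eqref{eq:gen} gives
\[
0\le\la u,\log_xm\ra+\la v,\log_ym\ra-\tfrac\lambda2\sfd^2(x,y),
\]
which is \eqref{eq:diss}. The right hand side of \eqref{eq:gen} is continuous and concave in $v$. Hence $\A_S(y)$ is a closed convex subset of the $\Cat0$-space $\T_y\Y$, and has a unique point nearest to $0$. Finally, the trajectory of $y$ is a solution for $\A_S$, so Lemma \ref{le:real} i) applies for small $t$ to $\rho(t)=\sfd(S_ty,y)$, with $L=|v|$.
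\end{proof}

\subsection{Differential formulation}
We can now prove the main theorem.

\begin{theorem}[Right derivatives of a contraction semigroup]\label{thm:main}
Let $\Y$ be locally $\Cat\kappa$, $C\subset\Y$ closed and convex, $\lambda\in\R$, and let $S$ be a $\lambda$-contraction semigroup on $C$. Then:
\begin{itemize}
\item[i)] $D(\A_S)$ is dense in $C$ and invariant under $S$, and with the convention $\min\emptyset=+\infty$,
\[
\spd(y)=\min_{v\in\A_S(y)}|v|\qquad\forall y\in C.
\]
\item[ii)] For $y\in D(\A_S)$, let $\V(y)$ be the element of minimal norm in $\A_S(y)$. The trajectory $y_t=S_ty$ has strong right derivative $\V(y_t)$ at every $t\ge0$. In particular $\frac1h\log_{y_t}y_{t+h}\to\V(y_t)$ in $\T_{y_t}\Y$ as $h\downarrow0$.
\item[iii)] $\A_S$ is the largest $\lambda$-dissipative field with domain in $C$ that contains the graph of $\V$. In particular, it is maximal among $\lambda$-dissipative fields with domain in $C$.
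\end{itemize}
\end{theorem}
\begin{proof}
Put $D:=\{\spd<\infty\}$. This set is dense by Proposition \ref{prop:dense} and invariant by Lemma \ref{le:diff}. It contains $D(\A_S)$ by Proposition \ref{prop:gen}.

\step1 Let $y\in D$, and let $v$ be the strong right derivative of its trajectory at $0$, given by Lemma \ref{le:diff}. Then $v_h:=\frac1h\log_yS_hy\to v$ and $|v|=\spd(y)$. We claim that $v\in\A_S(y)$.

Let $z\in C$ be close to $y$, and put $z_s:=S_sz$ and $g(s):=\sfd^2(y,z_s)$. For small $s,h$, inequality \eqref{eq:conv} gives
\[
g(s+h)\le\sfd^2(S_hy,z_{s+h})+2h\la v_h,\log_yz_{s+h}\ra\le e^{-2\lambda h}g(s)+2h\la v_h,\log_yz_{s+h}\ra.
\]
Subtract $g(s)$, integrate over $s\in[0,t]$, divide by $2h$ and let $h\downarrow0$. For small $t$ we obtain
\begin{equation}\label{eq:genint}
\tfrac12\sfd^2(y,z_t)-\tfrac12\sfd^2(y,z)\le\int_0^t\la v,\log_yz_s\ra-\lambda\sfd^2(y,z_s)\,\d s.
\end{equation}
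This implies \eqref{eq:gen}, and the claim is proved. So $D=D(\A_S)$, and $v=\V(y)$ by Proposition \ref{prop:gen}. Since $D$ is invariant, i) and ii) follow.

\step2 Let $y\in C$ and $v\in\T_y\Y$ be such that the graph of $\V$ together with $(y,v)$ is $\lambda$-dissipative. Fix a small ball containing $y$. If $z\in D$, then by ii) and \eqref{eq:fvcurve}, as long as $z_s$ lies in this ball,
\[
\dini s\tfrac12\sfd^2(z_s,y)=-\la\V(z_s),\log_{z_s}y\ra\le\la v,\log_yz_s\ra-\lambda\sfd^2(y,z_s).
\]
Thus \eqref{eq:genint} holds whenever $z\in D$ and the trajectory stays in the ball up to time $t$. The ball is open, $D$ is dense and trajectories depend continuously on their starting point. So the same is true for $z\in C$, and $v\in\A_S(y)$. This proves iii).
\end{proof}

The differential inclusion characterizes the trajectories. By density of the domain, it follows that $\A_S$ determines $S$.

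\begin{corollary}\label{cor:incl}
In the setting of Theorem \ref{thm:main}, let $(0,\infty)\ni t\mapsto y_t\in C$ be locally absolutely continuous, with $y_t\to y$ as $t\downarrow0$. The following are equivalent:
\begin{itemize}
\item[(i)] $y_t=S_ty$ for all $t>0$;
\item[(ii)] at every $t>0$ the curve has a strong right derivative, which is the element of minimal norm in $\A_S(y_t)$;
\item[(iii)] $y_t'^+\in\A_S(y_t)$ for a.e.\ $t>0$.
\end{itemize}
\end{corollary}
\begin{proof}
If (i) holds, then $\spd(y_t)<\infty$ for a.e.\ $t$, and Theorem \ref{thm:main} gives (ii). Clearly (ii) implies (iii).

Assume (iii), and take $t_0>0$ with $p:=y_{t_0}\in D(\A_S)$. Put $\phi(s,t):=\frac12\sfd^2(y_{t_0+s},S_tp)$ for small $s,t\ge0$. For each $t$ and a.e.\ $s$, formulas \eqref{eq:gen} and \eqref{eq:fvcurve} give
\[
\dini t\phi\le\la y_{t_0+s}'^+,\log_{y_{t_0+s}}S_tp\ra-2\lambda\phi=-\partial_s\phi-2\lambda\phi.
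\]
By Lemma \ref{le:real} ii), $y_{t_0+t}=S_tp$ for small $t$. As $D(\A_S)$ is invariant, we can restart at the end of any interval of coincidence, so equality holds for all $t\ge0$. Letting $t_0\downarrow0$ we get (i).
\end{proof}

\subsection{The case of gradient flows}
Let now $\Y$ be any geodesic space. Let $\E\colon\Y\to\R\cup\{+\infty\}$ be lower semicontinuous and $\lambda$-convex along every geodesic, with $D(\E):=\{\E<\infty\}\neq\emptyset$. By \cite[Theorem 2.4.9]{AGS}, the slope $|\partial^-\E|(y):=\limsup_{z\to y}(\E(y)-\E(z))^+/\sfd(y,z)$, where finite, satisfies
\begin{equation}\label{eq:slope}
\E(y)-\E(z)\le|\partial^-\E|(y)\sfd(y,z)-\tfrac\lambda2\sfd^2(y,z)\qquad\forall z\in\Y.
\end{equation}
For $y\in D(\E)$ and $\gamma\in\Geo_y\Y$ defined on $[0,h]$, the $\lambda$-convexity gives
\begin{equation}\label{eq:dE}
\d\E(\gamma):=\lim_{t\downarrow0}\frac{\E(\gamma_t)-\E(y)}t\le\frac{\E(\gamma_h)-\E(y)}h-\frac\lambda2h|\gamma'_0|^2.
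\end{equation}
We put
\[
-\partial^-\E(y):=\big\{v\in\T_y\Y:\ -\la v,\gamma'_0\ra\le\d\E(\gamma)\quad\forall\gamma\in\Geo_y\Y\big\}.
\]
On locally $\Cat\kappa$-spaces this is the minus-subdifferential of \cite{GN}, see the discussion after Definition 3.6 there. Outside $D(\E)$ the set is empty and the slope is $+\infty$. By \eqref{eq:dE}, every $v\in-\partial^-\E(y)$ satisfies $|v|\ge|\partial^-\E|(y)$.

An \emph{EVI trajectory} is a continuous curve $(y_t)_{t\ge0}$, locally absolutely continuous on $(0,\infty)$, such that for each $z\in\Y$
\begin{equation}\label{eq:evi}
\frac\d{\d t}\tfrac12\sfd^2(y_t,z)\le\E(z)-\E(y_t)-\tfrac\lambda2\sfd^2(y_t,z)\qquad\text{for a.e.\ }t>0.
\end{equation}
By lower semicontinuity, \eqref{eq:evi} then holds with $\dini t$ at every $t\ge0$, for $z\in D(\E)$. In any metric space, $\E(y_t)$ is nonincreasing and $|\partial^-\E|(y_t)<\infty$ for $t>0$ \cite[Theorem 3.5]{MS}. EVI trajectories exist on many spaces with no upper curvature bound, see \cite{AGS,MS,Las}.

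\begin{theorem}[Right derivatives without curvature bounds]\label{thm:evi}
Let $\Y$ be a geodesic space, $\E$ a $\lambda$-convex and lower semicontinuous functional and $(y_t)$ an EVI trajectory. Let $t>0$, or $t=0$ and $|\partial^-\E|(y_0)<\infty$.

Then the curve has a strong right derivative $v$ at $t$. This vector is the unique element of minimal norm in $-\partial^-\E(y_t)$, and $|v|=|\partial^-\E|(y_t)$. Moreover, $\frac1h(\gamma^h)'_0\to v$ as $h\downarrow0$ for any choice of geodesics $\gamma^h\colon[0,1]\to\Y$ from $y_t$ to $y_{t+h}$.
\end{theorem}
\begin{proof}
We may take $t=0$. Put $y:=y_0$, $L:=|\partial^-\E|(y)$ and $\rho(s):=\sfd(y_s,y)$.

\step1 By \eqref{eq:evi} with $z=y$, \eqref{eq:slope} and Lemma \ref{le:real} i), we have $\rho(s)\le Ls+o(s)$ and hence $\E(y)-\E(y_s)\le L^2s+o(s)$. Given $\gamma\in\Geo_y\Y$, integrate \eqref{eq:evi} over $[0,h]$ with $z=\gamma_h$, as in \cite[Lemma 3.4]{GN} and \cite[Theorem 3.5]{MS}:
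\[
\sfd^2(y_h,\gamma_h)\le h^2|\gamma'_0|^2+2h\big(\E(\gamma_h)-\E(y)\big)+L^2h^2+o(h^2).
\]
Therefore
\begin{equation}\label{eq:key}
\Delta(\gamma)^2\le|\gamma'_0|^2+2\,\d\E(\gamma)+L^2\qquad\forall\gamma\in\Geo_y\Y.
\end{equation}

\step2 By \eqref{eq:dE} and the definition of slope, there are geodesics $\eta^n\in\Geo_y\Y$ of speed $L$ with $\limsup_n\d\E(\eta^n)\le-L^2$. By \eqref{eq:key}, $\Delta(\eta^n)\to0$. So the strong right derivative $v=\lim_n(\eta^n)'_0$ exists, and $|v|=L$. Now $\Delta(\gamma)=\sfd_y(v,\gamma'_0)$, and \eqref{eq:key} says exactly that $v\in-\partial^-\E(y)$.

If $w\in-\partial^-\E(y)$, testing with $\eta^n$ gives $\la w,v\ra\ge L^2$, that is, $\sfd_y^2(v,w)\le|w|^2-|v|^2$. Hence $v$ is the only element of minimal norm.

\step3 We now know that $\rho(s)=Ls+o(s)$. Fix $\theta\in(0,1)$ and integrate \eqref{eq:evi} with $z=y$ over $[\theta h,h]$. Since $\E(y_s)$ is nonincreasing,
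\[
\tfrac12(1-\theta^2)L^2h^2+o(h^2)\le(1-\theta)h\big(\E(y)-\E(y_h)\big).
\]
Letting $h\downarrow0$ and then $\theta\uparrow1$, we get $\liminf_h(\E(y)-\E(y_h))/h\ge L^2$. The geodesics $\tilde\gamma^h_s:=\gamma^h_{s/h}$ have speed tending to $L$, and $\limsup_h\d\E(\tilde\gamma^h)\le-L^2$ by \eqref{eq:dE}. By \eqref{eq:key}, $\sfd_y(v,\frac1h(\gamma^h)'_0)=\Delta(\tilde\gamma^h)\to0$.
\end{proof}

If $\Y$ is locally $\Cat\kappa$, the EVI trajectories form a $\lambda$-contraction semigroup $S$ on the closed convex set $\overline{D(\E)}$, and they are locally Lipschitz on $(0,\infty)$ \cite[Theorems 3.2, 3.3]{GN}. The next statement shows that, for this semigroup, Theorem \ref{thm:main} and Corollary \ref{cor:incl} give the differential formulation of \cite{GN}.

\begin{proposition}[The generator of a gradient flow]\label{prop:ident}
If $\Y$ is locally $\Cat\kappa$ and $S$ is the gradient flow of $\E$, then $\A_S=-\partial^-\E$ and $\spd=|\partial^-\E|$.
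\end{proposition}
\begin{proof}
Let $v\in-\partial^-\E(y)$ and let $z\in\overline{D(\E)}$ be close to $y$. By \eqref{eq:evi} and \eqref{eq:dE},
\[
\dini t\Big|_{t=0}\tfrac12\sfd^2(S_tz,y)\le\E(y)-\E(z)-\tfrac\lambda2\sfd^2(y,z)\le\la v,\log_yz\ra-\lambda\sfd^2(y,z),
\]
so $v\in\A_S(y)$. Conversely, let $v\in\A_S(y)$ and let $z\in D(\E)$ be close to $y$. Put $d:=\sfd(y,z)$ and $m:=(\G_y^z)_s$ with $s\in(0,1)$. The function $t\mapsto(1-s)\sfd^2(S_tm,y)+s\,\sfd^2(S_tm,z)$ is minimal at $t=0$. We estimate the derivative of the first term by \eqref{eq:gen} and that of the second by \eqref{eq:evi}, and divide by $2s$:
\[
0\le(1-s)\big(\la v,\log_yz\ra-\lambda sd^2\big)+\E(z)-\E(m)-\tfrac\lambda2(1-s)^2d^2.
\]
As $s\downarrow0$, lower semicontinuity gives $\E(y)-\la v,\log_yz\ra+\frac\lambda2d^2\le\E(z)$. So $y\in D(\E)$, and taking $z=\gamma_t$ with $t\downarrow0$ shows that $v\in-\partial^-\E(y)$. The identity $\spd=|\partial^-\E|$ now follows from Theorems \ref{thm:main} and \ref{thm:evi}.
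\end{proof}

\begin{example}\label{ex:heis}{\rm
With neither an energy nor a curvature bound, there may be no point of finite speed. The Heisenberg group with its Carnot--Carath\'eodory distance is a proper geodesic space. The translations along its centre form a continuous group of isometries, and $\sfd(S_ty,y)=c\sqrt t$ for all $y$ and $t\ge0$, with a constant $c>0$.
}\fr\end{example}

\section{Generation of semigroups}

\subsection{The Hille--Yosida theorem}
Let $\Y$ be $\Cat0$ and $\lambda=0$. Following \cite{CKK}, a vector field $\M$ is \emph{monotone} if
\[
\la w,\log_xy\ra+\la w',\log_yx\ra\le0\qquad\forall(x,w),(y,w')\in\M.
\]
It satisfies the \emph{range condition} (called surjectivity condition in \cite{CKK,Cha}) if for all $x\in\Y$ and $h>0$ there is a point $y$ with $\frac1h\log_yx\in\M(y)$.

Suppose both hold, and let $y,y'$ correspond to $x,x'$. Monotonicity, \eqref{eq:conv} and \eqref{eq:quad} give $\sfd^2(y,y')\le\sfd(x,x')\sfd(y,y')$. So the \emph{resolvent} $J_hx:=y$ is well defined and $1$-Lipschitz. Monotonicity also gives $\sfd(J_hx,x)\le h|w|$ for $w\in\M(x)$.

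To a contraction semigroup $S$ on $\Y$ we associate the field $\M_S$ of all pairs $(y,w)$ such that
\begin{equation}\label{eq:MS}
\dini t\Big|_{t=0}\tfrac12\sfd^2(S_tz,y)\le-\la w,\log_yz\ra\qquad\forall z\in\Y.
\end{equation}
In a Hilbert space $\M_S=-\A_S$. Closed convex subsets of $\Y$ are again $\Cat0$, so we only consider semigroups defined on the whole space.

\begin{theorem}[Nonlinear Hille--Yosida theorem]\label{thm:HY}
Let $\Y$ be a $\Cat0$-space. The map $S\mapsto\M_S$ is a bijection from the contraction semigroups on $\Y$ onto the densely defined maximal monotone vector fields that satisfy the range condition. Its inverse is given by $S_tx=\lim_{n\to\infty}J_{t/n}^nx$.
\end{theorem}
\begin{proof}
\step1 Let $S$ be given. The midpoint argument in Proposition \ref{prop:gen} shows that $\M_S$ is monotone. We check the range condition. Given $x\in\Y$ and $\mu>0$, Proposition \ref{prop:dense} applies with $T=4/\mu$ and $r$ large, and provides points $y^h\to y$. By \eqref{eq:conv}, and by \eqref{eq:opp} applied to \eqref{eq:fixed}, every $z\in\Y$ satisfies
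\[
\sfd^2(y^h,z)\ge\sfd^2(S_hy^h,S_hz)\ge\sfd^2(y^h,S_hz)+2(e^{2\mu h}-1)\la\log_{y^h}x,\log_{y^h}S_hz\ra.
\]
Replace $z$ with $S_{jh}z$ and add over $0\le j<\lfloor t/h\rfloor$. The function
\[
(p,q)\mapsto\la\log_px,\log_pq\ra=\sup_{0<s\le1}\frac{\sfd^2(p,q)-\sfd^2((\G_p^x)_s,q)}{2s}
\]
is lower semicontinuous, and bounded on bounded sets. So Fatou's lemma gives
\[
\sfd^2(y,S_tz)-\sfd^2(y,z)\le-4\mu\int_0^t\la\log_yx,\log_yS_sz\ra\,\d s.
\]
Hence $2\mu\log_yx\in\M_S(y)$, which is the range condition. The same argument applies with $r$ small and suitable $T,\mu$. It then gives a point of $D(\M_S)$ in $\bar B_{r/2}(x)$, so $D(\M_S)$ is dense.

\step2 We show that the resolvents of $\M_S$ give back $S$. Let $(x,w)\in\M_S$, $L:=|w|$, $x_i:=J_h^ix$ and $\phi_i(s):=\sfd^2(x_i,S_sx)$. Then $\phi_i(0)\le L^2i^2h^2$, and $\phi_0(s)\le L^2s^2$ by Lemma \ref{le:real} i). For $i\ge1$, \eqref{eq:MS} and \eqref{eq:conv} give
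\[
\dini s\phi_i\le-\tfrac2h\la\log_{x_i}x_{i-1},\log_{x_i}S_sx\ra\le\tfrac1h(\phi_{i-1}-\phi_i).
\]
The functions $\psi_i(s):=L^2((ih-s)^2+ih^2)$ satisfy $\psi_i'=\frac1h(\psi_{i-1}-\psi_i)$. By induction and Gronwall's lemma, $\phi_i\le\psi_i$. In particular $\sfd(J_{t/n}^nx,S_tx)\le Lt/\sqrt n$. By density, $J^n_{t/n}x\to S_tx$ for all $x\in\Y$.

\step3 Let $\M$ be a densely defined monotone field with the range condition. We build a semigroup by the method of Crandall--Liggett \cite{CL} and Kobayashi \cite{Kob}; compare \cite{CKK}. Let $(x,w)\in\M$, $L:=|w|$ and $a_{ij}:=\sfd^2(J_h^ix,J_k^jx)$. Monotonicity and \eqref{eq:conv} give
\[
\tfrac1h(a_{ij}-a_{i-1,j})+\tfrac1k(a_{ij}-a_{i,j-1})\le0\qquad\forall i,j\ge1.
\]
The numbers $b_{ij}:=L^2((ih-jk)^2+ih^2+jk^2)$ satisfy this relation with equality, and $a_{ij}\le b_{ij}$ if $ij=0$. By induction, $a_{ij}\le b_{ij}$ for all $i,j$. Hence $S_tx:=\lim_{h\downarrow0}J_h^{\lfloor t/h\rfloor}x$ exists locally uniformly in $t$, and is $L$-Lipschitz in $t$. Since the maps $J_h$ are $1$-Lipschitz, the limit exists locally uniformly for every $x\in\Y$ and defines a contraction semigroup.

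For $(y,w')\in\M$, $z\in\Y$ and $z_i:=J_h^iz$, inequality \eqref{eq:conv} and monotonicity give
\[
\tfrac12\sfd^2(z_i,y)-\tfrac12\sfd^2(z_{i-1},y)\le\la\log_{z_i}z_{i-1},\log_{z_i}y\ra\le-h\la w',\log_yz_i\ra.
\]
Adding up and letting $h\downarrow0$, we obtain \eqref{eq:MS} in integrated form. Thus $\M\subset\M_S$, with equality if $\M$ is maximal.

\step4 It remains to see that $\M_S$ is maximal for every $S$. A monotone extension $\M$ of $\M_S$ has the same resolvents. By Step 2, the semigroup that Step 3 builds from $\M$ is $S$. Hence $\M\subset\M_S$.
\end{proof}

\subsection{The failure of Minty's theorem}
In Hilbert spaces the range condition in Theorem \ref{thm:HY} is redundant. In $\Cat0$-spaces it is not.

\begin{theorem}[Maximality is not enough]\label{thm:counter}
There is a $\Cat0$-space $\Y$ which carries
\begin{itemize}
\item[i)] a densely defined maximal dissipative field that is not the generator of a contraction semigroup,
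\item[ii)] an everywhere defined maximal monotone field that does not satisfy the range condition.
\end{itemize}
Moreover, the product of a tripod and a plane carries a maximal monotone field that does not satisfy the range condition.
\end{theorem}
\begin{proof}
Let $\X:=\mathcal T\times\R^2$, where the tripod $\mathcal T$ consists of three half-lines glued at a point $o$. Let $e_i$ be the point at distance $1$ from $o$ on the $i$-th half-line, and let $h_1,h_2,h_3\in\R^2$ be unit vectors with sum $0$. Put
\[
b:=(o,0),\qquad z_i:=(e_i,h_i),\qquad u_i:=(3\log_{e_i}o,\,4h_i)\in\T_{z_i}\X\cong\R^3.
\]
Then $|u_i|=5$ and
\begin{equation}\label{eq:triple}
\la u_i,\log_{z_i}z_j\ra=6-6=0\quad(i\ne j),\qquad\la u_i,\log_{z_i}b\ra=3-4=-1.
\end{equation}
Let $\Y$ be obtained by attaching a half-line to each point of $\X$. It is complete, and $\Cat0$ by the gluing theorem \cite[II.11.3]{BH}. The point $b$ minimizes $\sum_i\sfd^2(\cdot,z_i)$ on $\X$, as one checks on each factor, and hence on $\Y$.

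Every $y\in\Y$ lies on exactly one attached half-line. Let $n^+(y)$ be the vector of norm $5$ pointing along it away from $\X$. For $y\notin\X$, let $n^-(y)$ be the one pointing towards $\X$. Then
\begin{equation}\label{eq:hair}
\la n^\pm(y),\log_yz\ra=\mp5\sfd(y,z),
\end{equation}
unless $z$ lies beyond $y$ on the same half-line, in which case the sign is reversed.

i) By \eqref{eq:triple} and \eqref{eq:hair}, the pairs $(z_i,u_i)$ and $(y,n^-(y))$, $y\notin\X$, form a dissipative field. Its domain is dense. Extend it to a maximal one by Zorn's lemma. If this were $\A_S$, then $S$ would be defined on all of $\Y$, and \eqref{eq:gen} would give
\[
\dini t\Big|_{t=0}\sum_i\tfrac12\sfd^2(S_tb,z_i)\le-3.
\]
This contradicts the minimality of $b$.

ii) Let $-u_i$ be the opposite of $u_i$ in $\T_{z_i}\X$. By \eqref{eq:triple} and \eqref{eq:hair}, the pairs $(z_i,-u_i)$ and $(y,n^+(y))$, $y\in\Y$, form an everywhere defined monotone field. Let $\M$ be a maximal monotone extension. Suppose that $\frac1h\log_yb\in\M(y)$, and put $d:=\sfd(y,b)$. We use, in this order, the minimality of $b$ with \eqref{eq:conv}, monotonicity, and \eqref{eq:triple} with \eqref{eq:lip}:
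\[
\frac{3d^2}{2h}\le\frac1h\sum_i\la\log_yb,\log_yz_i\ra\le-\sum_i\la-u_i,\log_{z_i}y\ra\le3(5d-1).
\]
No real $d$ satisfies this if $h<\frac2{25}$. The same computation applies to any maximal monotone extension of the three pairs $(z_i,-u_i)$ on $\X$.
\end{proof}

\subsection{Everywhere defined fields}
For dissipative fields, the obstruction disappears when the domain is the whole space.

\begin{theorem}[Flow of an everywhere defined field]\label{thm:full}
Let $\Y$ be locally $\Cat\kappa$, $\lambda\in\R$, and let $\B$ be a $\lambda$-dissipative field with $D(\B)=\Y$. Then there is exactly one $\lambda$-contraction semigroup $S$ on $\Y$ with $\B\subset\A_S$. If $\B$ is maximal, then $\B=\A_S$.
\end{theorem}

We first reduce the theorem to short time existence. We then prove short time existence for $\kappa=\lambda=0$, and deduce the general case by passing to a cone.

\begin{lemma}[Properties of solutions]\label{le:sol}
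Let $\Y,\B$ be as in Theorem \ref{thm:full}.
\begin{itemize}
\item[i)] If two solutions $x_t,y_t$ are close at all times of an interval, then $e^{\lambda t}\sfd(x_t,y_t)$ is nonincreasing there. In particular, a solution is determined by its starting point.
\item[ii)] A solution $(y_t)_{t\in[0,a)}$ satisfies $\sfd(y_s,y_t)\le|u|\int_s^te^{\omega r}\,\d r$ for $s\le t$ and $u\in\B(y_0)$. It has a strong right derivative at every time, which lies in $\B(y_t)$ if $\B$ is maximal.
\item[iii)] Suppose that from each point there starts a solution defined on a nontrivial interval. Then solutions extend to $[0,\infty)$ and form a $\lambda$-contraction semigroup $S$ with $\B\subset\A_S$.
\end{itemize}
\end{lemma}
\begin{proof}
i) Fix $t$, let $m$ be the midpoint of $x_t,y_t$ and let $u\in\B(m)$. We have $\sfd^2(x_s,y_s)\le2\sfd^2(x_s,m)+2\sfd^2(y_s,m)$, with equality at $s=t$. By \eqref{eq:sol} and \eqref{eq:opp},
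\[
\dini t\sfd^2(x_t,y_t)\le4\big(\la u,\log_mx_t\ra+\la u,\log_my_t\ra\big)-2\lambda\sfd^2(x_t,y_t)\le-2\lambda\sfd^2(x_t,y_t).
\]

ii) On a compact time interval, $y_t$ and $y_{t+h}$ are close if $h$ is small. So i) gives $\sfd(y_{t+h},y_t)\le e^{\omega t}\sfd(y_h,y_0)$. Also, $\sfd(y_h,y_0)\le|u|h+o(h)$ by Lemma \ref{le:real} i). The bound follows. By i) again, \eqref{eq:shift} holds on each interval on which the curve stays in a small ball, so Lemma \ref{le:diff} applies. By \eqref{eq:fvcurve} and \eqref{eq:sol}, the field $\B\cup\{(y_t,y_t'^+)\}$ is $\lambda$-dissipative.

iii) By ii) and completeness, a solution on a bounded interval $[0,a)$ has a limit at $a$, from which it can be continued. So solutions are global, and by uniqueness they form a semigroup. Fix $x$ and $T$. By compactness, there is $\delta>0$ such that for all $t\le T$ every point of $B_\delta(S_tx)$ is close to $S_tx$. If $\sfd(x,x')<\delta e^{-\omega T}$, then i) and continuity give $\sfd(S_tx,S_tx')\le e^{-\lambda t}\sfd(x,x')$ for $t\le T$. So the pointwise Lipschitz constant of $S_T$ is at most $e^{-\lambda T}$ everywhere. Since $\Y$ is geodesic, $S_T$ is $e^{-\lambda T}$-Lipschitz.
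\end{proof}

We shall use ultrapowers, as Stojkovic \cite{Sto} does for product formulas. Let $\Y$ be $\Cat0$ and let $\mathcal U$ be an ultrafilter on an index set. The space $\Y^{\mathcal U}$ consists of the bounded families $(p_\alpha)$ in $\Y$, with the distance $\lim_{\mathcal U}\sfd(p_\alpha,q_\alpha)$; families at distance $0$ are identified. It is a $\Cat0$-space containing $\Y$ as a closed convex subset. The nearest point projection $P\colon\Y^{\mathcal U}\to\Y$ is $1$-Lipschitz \cite[II.2.4]{BH}.

The next lemma provides a substitute for the resolvent. Its proof is a duality argument of the kind used for Lipschitz extension in \cite{Bal}.

\begin{lemma}[A contractive Euler step]\label{le:euler}
Let $\Y$ be $\Cat0$, $\B$ dissipative with $D(\B)=\Y$, and $h>0$. There is a $1$-Lipschitz map $T_h\colon\Y\to\Y$ such that
\begin{equation}\label{eq:euler}
\sfd^2(T_hx,z)\le\sfd^2(x,z)+2h\la u,\log_zx\ra+h^2|u|^2\qquad\forall x\in\Y,\ (z,u)\in\B.
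\end{equation}
\end{lemma}
\begin{proof}
\step1 Fix $x=(x_1,\dots,x_n)\in\Y^n$ and a nonempty finite family $(z_a,u_a)\in\B$. On $\Y^n$ consider the convex functions
\[
f_{ij}(y):=\sfd^2(y_i,y_j)-\sfd^2(x_i,x_j),\qquad g_{ia}(y):=\sfd^2(y_i,z_a)-\sfd^2(x_i,z_a)-2h\la u_a,\log_{z_a}x_i\ra-h^2|u_a|^2,
\]
where $i<j$. We claim that the infimum of their maximum is at most $0$.

Suppose that it is $\delta>0$. The vectors that dominate $(f_{ij}(y),g_{ia}(y))$ coordinatewise for some $y$ form a convex set. We separate it from the set of vectors with all coordinates less than $\delta$. This gives weights $\alpha_{ij},\beta_{ia}\ge0$ such that $\Phi:=\sum\alpha_{ij}f_{ij}+\sum\beta_{ia}g_{ia}$ has positive infimum. All the functions are bounded below, so after a small perturbation all the weights are positive.

Then $\Phi$ is continuous and uniformly convex, so it has a minimum point $y$. The $\Cat0$ inequality along the geodesic from $y$ to $x$ gives
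\begin{equation}\label{eq:ucvx}
\Phi(y)\le\Phi(x)-\sum\beta_{ia}\sfd^2(x_i,y_i).
\end{equation}
Since $D(\B)=\Y$, we can pick $v_i\in\B(y_i)$. Put $\alpha_{ji}:=\alpha_{ij}$. Minimality in $y_i$, \eqref{eq:fv} and the density of the vectors $\gamma'_0$ in $\T_{y_i}\Y$ give
\[
\sum_{j\ne i}\alpha_{ij}\la v_i,\log_{y_i}y_j\ra+\sum_a\beta_{ia}\la v_i,\log_{y_i}z_a\ra\le0.
\]
Adding over $i$ and using dissipativity on both sums, we get $\sum\beta_{ia}\la u_a,\log_{z_a}y_i\ra\ge0$. By \eqref{eq:lip} it follows that $\Phi(x)\le\sum\beta_{ia}(2h|u_a|\sfd(x_i,y_i)-h^2|u_a|^2)$. With \eqref{eq:ucvx} this gives
\[
\Phi(y)\le-\sum\beta_{ia}\big(\sfd(x_i,y_i)-h|u_a|\big)^2\le0,
\]
a contradiction.

\step2 Fix a pair in $\B$. Let $\alpha$ range over the directed set of triples $(F,F',\eps)$, where $F\subset\Y$ is finite, $F'\subset\B$ is finite and contains the fixed pair, and $\eps\in(0,1]$. By Step 1 there is $T^\alpha\colon F\to\Y$ which satisfies $\sfd^2(T^\alpha x,T^\alpha x')\le\sfd^2(x,x')+\eps$, and \eqref{eq:euler} up to $\eps$ for the pairs in $F'$. Extend $T^\alpha$ by the identity outside $F$. For each $x$, the fixed pair keeps the family $(T^\alpha x)_\alpha$ bounded.

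Let $\mathcal U$ be an ultrafilter containing all tails of the directed set. The map $x\mapsto(T^\alpha x)_\alpha\in\Y^{\mathcal U}$ is $1$-Lipschitz and satisfies \eqref{eq:euler}. Its composition with $P$ is the required map.
\end{proof}

Without compactness, the iterates of $T_h$ converge at first only in an ultrapower. The main task is to bring the limit back to $\Y$.

\begin{proposition}[Short time existence]\label{prop:short}
Let $\Y$ be $\Cat0$ and let $\B$ be maximal dissipative with $D(\B)=\Y$. Then from each point there starts a solution defined on a nontrivial interval.
\end{proposition}
\begin{proof}
\step1 Fix a nonprincipal ultrafilter $\mathcal U$ on $\N$. For $(p,u)\in\B$, \eqref{eq:euler} gives $\sfd(T_hp,p)\le h|u|$, and hence $\sfd(T_h^{n+1}p,T_h^np)\le h|u|$ for all $n$. So the formula
\[
U_t\big((p_k)_k\big):=\big(T_{1/k}^{\lfloor kt\rfloor}p_k\big)_k
\]
defines $1$-Lipschitz maps of $\Y^{\mathcal U}$ to itself. For $p\in\Y$, the curve $t\mapsto U_tp$ starts at $p$, has a finite Lipschitz constant $\ell(p)$, and satisfies $U_{t+s}p=U_tU_sp$. The function $\ell$ is a supremum of continuous functions, so it is lower semicontinuous.

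Put $\sigma_t(p):=\sup_{s\le t}\sfd(U_sp,p)$. Adding up \eqref{eq:euler} along the iterates and using \eqref{eq:lip}, we get
\begin{equation}\label{eq:U}
\tfrac12\sfd^2(U_tp,z)-\tfrac12\sfd^2(p,z)\le t\la u,\log_zp\ra+t|u|\sigma_t(p)\qquad\forall p\in\Y,\ (z,u)\in\B.
\end{equation}

\step2 We claim that every solution $(y_s)_{s\in[0,a]}$ satisfies $y_s=U_sy_0$. By Lemma \ref{le:sol}, it is $L_0$-Lipschitz for some $L_0$, and $y_s'^+\in\B(y_s)$. Let $x_n:=T_h^ny_0$. Then \eqref{eq:euler} and \eqref{eq:fvcurve} give
\[
\sfd^2(x_{n+1},y_s)-\sfd^2(x_n,y_s)+h\dini s\sfd^2(x_n,y_s)\le h^2L_0^2.
\]
We add over $n$, integrate in $s$ and let $h=1/k\to0$ along $\mathcal U$. The limit is uniform, by the Lipschitz bounds. For the Lipschitz function $\phi(s,t):=\sfd^2(y_s,U_ty_0)$ we obtain, for all $s_1<s_2$ and $t_1<t_2$,
\[
\int_{s_1}^{s_2}\phi(s,t_2)-\phi(s,t_1)\,\d s+\int_{t_1}^{t_2}\phi(s_2,t)-\phi(s_1,t)\,\d t\le0.
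\]
Thus $\partial_s\phi+\partial_t\phi\le0$ a.e., and Lemma \ref{le:real} ii) proves the claim.

\step3 Let $N$ be the set of points from which no solution starts, and suppose that $N\ne\emptyset$. The closed sets $\{\ell\le n\}$ cover $\bar N$. By Baire's theorem there are $x\in N$ and $r,L>0$ with $\ell\le L$ on $N\cap B_{3r}(x)$. Put $a:=r/L$. We claim that
\begin{equation}\label{eq:near}
\sfd(U_tp,\Y)\le Lt\qquad\forall p\in\bar B_r(x),\ t\le a.
\end{equation}
If the solution from $p$ exists up to time $t$, then $U_tp\in\Y$ by Step 2. Otherwise, by Lemma \ref{le:sol} ii), its maximal interval is $[0,\zeta]$ with $0\le\zeta<t$, and its endpoint $q=U_\zeta p$ lies in $N$. We have $\sfd(q,x)\le\sfd(p,x)+\sfd(U_\zeta x,x)\le2r$. So $\ell(q)\le L$, and $U_tp=U_{t-\zeta}q$ is within distance $Lt$ of $q$.

\step4 Consider the $1$-Lipschitz maps $Q_h:=PU_h\colon\Y\to\Y$. We show that their iterates at $x$ converge. We have $\sfd(Q_h^{n+1}x,Q_h^nx)\le\sfd(Q_hx,x)\le Lh$, so $Q_h^nx\in\bar B_r(x)$ for $nh\le a$. For $\xi,\eta\in\Y^{\mathcal U}$, inequality \eqref{eq:quad} and $\sfd(P\xi,P\eta)\le\sfd(\xi,P\eta)$ give
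\begin{equation}\label{eq:proj}
\sfd^2(P\xi,\eta)\le\sfd^2(\xi,\eta)+2\sfd(\xi,\Y)\sfd(\eta,\Y).
\end{equation}
Let $k=mh$ with $m\in\N$, and let $(n+1)k\le a$. Put $q:=Q_k^nx$ and $p_j:=Q_h^{nm+j}x$. By \eqref{eq:proj} and \eqref{eq:near}, for $0\le j<m$,
\[
\sfd^2(p_{j+1},U_{(j+1)h}q)\le\sfd^2(U_hp_j,U_hU_{jh}q)+2L^2hk\le\sfd^2(p_j,U_{jh}q)+2L^2hk.
\]
Adding over $j$ and projecting, we get $\sfd^2(p_m,Q_kq)\le\sfd^2(p_0,q)+2L^2k^2$. By induction on $n$,
\[
\sfd^2(Q_h^{nm}x,Q_k^nx)\le2L^2ak\qquad\text{whenever }nk\le a.
\]
So along $h=2^{-i}a$ the curves $t\mapsto Q_h^{\lfloor t/h\rfloor}x$ converge uniformly on $[0,a]$. The limit $(y_t)$ is an $L$-Lipschitz curve in $\Y$ with $y_0=x$.

\step5 The functions $\sigma_h$ are $2$-Lipschitz and tend to $0$ pointwise as $h\downarrow0$, hence uniformly on the compact image of $(y_t)$. Therefore $\max_{nh\le a}\sigma_h(Q_h^nx)\to0$. Inequality \eqref{eq:U} with $t=h$ remains true when $U_h$ is replaced by $Q_h$. We add it up over the points $p=Q_h^nx$ and pass to the limit:
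\[
\tfrac12\sfd^2(y_t,z)-\tfrac12\sfd^2(y_s,z)\le\int_s^t\la u,\log_zy_\tau\ra\,\d\tau\qquad\forall(z,u)\in\B,\ 0\le s\le t\le a.
\]
So $(y_t)$ is a solution starting from $x$, which contradicts $x\in N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:full}]
If $\B\subset\A_S$, the trajectories of $S$ are solutions for $\B$, so uniqueness follows from Lemma \ref{le:sol} i). The last claim follows from Proposition \ref{prop:gen}. By Lemma \ref{le:sol} iii), it remains to construct a solution for a short time from a given point $x$.

\step1 Let $K:=\bar B_r(x)$ be contained in a small ball, with $r\le\frac1{10}$. Then $K$ is $\Cat1$. For $z\in K$, choose an element of $\B(z)$ and let $u(z)$ be its projection onto the closed convex subcone $\T_zK$ of $\T_z\Y$. For $z\in B_r(x)$ the two cones coincide, so $u(z)\in\B(z)$. The projection does not increase the distance to $sw$, for $w\in\T_zK$ and $s>0$. Letting $s\to\infty$, we see that it does not decrease the scalar product with $w$. Hence $u(\cdot)$ is $\lambda$-dissipative on $K$.

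The Euclidean cone $\hat K$ over $K$ is $\Cat0$ by Berestovskii's theorem \cite[II.3.14]{BH}. With $d:=\sfd(z,y)$, the squared distance between $(a,z)$ and $(b,y)$ is $(a-b)^2+4ab\sin^2(d/2)$, and the cone over a geodesic is a flat sector. So for $a>0$ the tangent cone at $(a,z)$ is the product $\R\times\T_zK$, and
\begin{equation}\label{eq:conelog}
\log_{(a,z)}(b,y)=\Big(b\cos d-a,\ b\,\frac{\sin d}d\log_zy\Big).
\end{equation}
Define $\hat u(a,z):=(-\omega a,\,a\,u(z))$, and $\hat u:=0$ at the vertex. For this field and $a,b>0$, the left hand side of \eqref{eq:diss} equals
\[
\omega(a^2+b^2-2ab\cos d)+ab\,\frac{\sin d}d\big(\la u(z),\log_zy\ra+\la u(y),\log_yz\ra\big)\ge\omega ab\,(2-2\cos d-d\sin d)\ge0.
\]
If $b=0$, it equals $\omega a^2$. So $\hat u$ is an everywhere defined dissipative field on $\hat K$.

\step2 Apply Proposition \ref{prop:short} to a maximal dissipative extension of $\hat u$. We get a Lipschitz solution $(a_t,y_t)$ starting from $(1,x)$. Restrict it to an interval on which $a_t\ge\frac12$ and $y_t\in B_r(x)$. Then $(y_t)$ is Lipschitz. By Lemma \ref{le:sol} ii), the solution has at each time a right derivative in the extension, which we write as $(\rho_t,a_tv_t)$. By \eqref{eq:conelog}, $y_t'^+=v_t$.

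Fix $t$ and write $y:=y_t$, $v:=v_t$. We apply dissipativity to this derivative and to $\hat u(a_t,z)$. The radial components contribute $O(\sfd^2(y,z))$, so there is a constant $c$ with
\begin{equation}\label{eq:almost}
\la v,\log_yz\ra+\la u(z),\log_zy\ra\ge-c\,\sfd^2(y,z)\qquad\forall z\in B_r(x).
\end{equation}
Now let $(z,w)\in\B$ with $z$ close to $y$, and put $d:=\sfd(y,z)$ and $z_s:=(\G_y^z)_s$. For small $s>0$, \eqref{eq:almost} and the $\lambda$-dissipativity of $\B$ give
\[
\la v,\log_yz\ra+\tfrac1s\la u(z_s),\log_{z_s}y\ra\ge-csd^2,\qquad\tfrac1{1-s}\la u(z_s),\log_{z_s}z\ra+\la w,\log_zy\ra\ge\lambda(1-s)d^2.
\]
We add these inequalities, use \eqref{eq:opp} and let $s\downarrow0$. The result is
\[
-\la y_t'^+,\log_{y_t}z\ra\le\la w,\log_zy_t\ra-\lambda\sfd^2(y_t,z).
\]
By \eqref{eq:fvcurve}, for each $(z,w)\in\B$ the inequality in \eqref{eq:sol} holds at a.e.\ time at which $y_t$ is close to $z$. These times form an open set, the curve is Lipschitz and the right hand side is continuous, so the inequality holds at all of them. Thus $(y_t)$ is a solution for $\B$ starting from $x$.
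\end{proof}

\end{document}
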